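\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the Jordan--H\"older and Krull--Schmidt theorems for subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Jordan--H\"older and Krull--Schmidt theorems for irreducible
subfactors of finite index and arbitrary depth. For normal intermediate
subfactors in the sense of Teruya, we show that the indices and second
relative commutants of the composition factors are unique, while their
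standard invariants are not. The standard invariants are unique for a
stronger notion of normality, which agrees with Teruya's in depth two.
We also show that the standard invariant of an irreducible subfactor is
a tensor product of indecomposable ones in exactly one way.
\end{abstract}

\newpage

\section{Introduction}

Let $N\subset M$ be an inclusion of type $II_1$ factors with finite index
and with $N'\cap M=\mathbb C$. The von Neumann algebras between $N$ and $M$
are factors, and they form a finite lattice $[N,M]$ (cf. \cite{Wat}). If $M$
is the crossed product of $N$ by a finite group $G$, then $[N,M]$ is the
subgroup lattice of $G$, and $G$ can be recovered from the standard
invariant. One may therefore ask which structure theorems for finite groups
hold for all irreducible subfactors. Two of the most basic ones say that a
group determines its composition factors and its indecomposable direct
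factors.

The first of these requires a notion of normality. Teruya \cite{Ter} called
$P\in[N,M]$ \emph{normal} if its Jones projection is central in
$N'\cap M_1$ and the Jones projection of the dual intermediate subfactor is
central in $M'\cap M_2$. For crossed products this gives the normal
subgroups. More generally, he proved that when $N\subset M$ has depth two,
$P$ is normal exactly when $N\subset P$ and $P\subset M$ both have depth
two. Irreducible subfactors of depth two correspond to Kac algebras. In that
case the Jordan--H\"older theorem is contained in Natale's theorem for
finite dimensional Hopf algebras \cite{Na1}, and Krull--Schmidt theorems
can be found in \cite{KS}.

Palcoux \cite{Pal} asked whether there is a Jordan--H\"older theorem for
subfactors in general. Using the recursive definition of composition
factors from \cite{Na1}, we state the problem as follows.

\begin{question}\label{q}
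Cut an irreducible subfactor of finite index at a normal intermediate
subfactor, and continue with the two pieces until no further cut is
possible. To what extent are the resulting subfactors independent of the
choices made?
\end{question}

Beyond depth two there are no quotient maps to work with. Moreover the
opposite sides of a nondegenerate commuting square may have different
standard invariants, so the second isomorphism theorem of group theory has
no obvious substitute. A similar problem for exact sequences of fusion
categories has a negative answer (cf. \cite{Na2}).

In this paper we answer Question \ref{q}. An intermediate subfactor $P$
carries two systems of $P$-$P$ bimodules, one generated by $N\subset P$ and
the other by $P\subset M$. We call $P$ \emph{completely normal} if these
systems have only the trivial bimodule in common. Imposing this only up to
total degree $k$ gives the notion of a \emph{$k$-normal} subfactor. Teruya's
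normality is the case $k=3$, and complete normality is the case $k=\infty$.
In depth two all these notions agree. Complete normality also covers tensor
products and the irreducible compositions of Bisch and Haagerup \cite{BH},
which often have infinite depth.

Theorem \ref{jh} states that for every $3\le k\le\infty$, any two
composition series formed with $k$-normal subfactors have the same length.
Their factors can be matched so that the indices, the lattices of
intermediate subfactors, and the higher relative commutants up to
$N'\cap M_{k-2}$ agree. In particular, for complete normality the standard
invariants of the composition factors are unique. For Teruya's normality
the indices and the second relative commutants are unique. The standard
invariants are not unique for any finite $k$, as we show in \S\ref{neg}
with Goodman--de la Harpe--Jones (GHJ) subfactors of type $D$.

Our second main result, Theorem \ref{ks}, does not involve any choice of
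definition. It states that the standard invariants of irreducible
subfactors of finite index form a free commutative monoid under tensor
product. Thus factorization into indecomposables is unique, common factors
can be cancelled, and tensor roots are unique. Neither theorem assumes
finite depth or amenability.

The plan of the paper is the following. In \S2 we fix notation for sectors
and recall the facts on standard invariants and commuting squares that we
use. In \S3 we prove an isomorphism theorem for two $k$-normal subfactors
and deduce the Jordan--H\"older theorem. In \S4 we characterize tensor
products by complete normality, and adapt Fitting's lemma to prove the
Krull--Schmidt theorem. Examples and counterexamples are given in \S5.

\section{Preliminaries}

All factors are of type $II_1$ and all inclusions have finite index. Except
in \S\ref{red}, the inclusion $N\subset M$ is irreducible, and hence so is
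every inclusion between two members of $[N,M]$. We refer to \cite{Bi2} for
bimodules and higher relative commutants.

\subsection{Sectors}

By a sector we mean the isomorphism class of a bimodule of finite index. We
write relative tensor products by juxtaposition, $\bar x$ for the conjugate
of $x$, and $1$ for the trivial sector. We write $\la x,y\ra$ for the
dimension of the space of intertwiners, and $x\prec y$ if $x$ is a direct
summand of $y$. Frobenius reciprocity reads
\[
\la xy,z\ra=\la y,\bar xz\ra=\la x,z\bar y\ra .
\]
In particular $\la xy,1\ra=\la yx,1\ra$, and $1\prec x\bar x$ for $x\ne0$.

\subsection{Intermediate subfactors and pairs of sectors}

For $A\subset B$ in $[N,M]$, let $\rho_{AB}$ be the sector of the $A$-$B$
bimodule $L^2(B)$. It is irreducible, its dimension is $[B:A]^{1/2}$, and
\begin{equation}\label{comp}
\rho_{AB}\rho_{BC}=\rho_{AC}\qquad(A\subset B\subset C).
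\end{equation}
So an intermediate subfactor $P$ gives a factorization
$\rho_{NM}=\rho_{NP}\rho_{PM}$, and as in \cite[\S2.2]{Xu} we study $P$
through this pair of sectors. Put
\[
a(A,B)=\bar\rho_{AB}\rho_{AB},\qquad b(A,B)=\rho_{AB}\bar\rho_{AB}.
\]
Both are self-conjugate and contain $1$ exactly once. The first is a
$B$-$B$ sector and the second is an $A$-$A$ sector. For
$A\subset B\subset C$ and $i\ge1$, equation (\ref{comp}) gives
\begin{equation}\label{mono}
\begin{aligned}
a(B,C)&\prec a(A,C), &\qquad \bar\rho_{BC}\,a(A,B)^i\rho_{BC}&\prec a(A,C)^i,\\
b(A,B)&\prec b(A,C), &\qquad \rho_{AB}\,b(B,C)^i\bar\rho_{AB}&\prec b(A,C)^i.
\end{aligned}
\end{equation}

\subsection{Standard invariants}\label{std}

Let $A\subset B=B_0\subset B_1\subset\cdots$ be the Jones tower. The
standard invariant $\G(A,B)$ is the increasing system of algebras
$B'\cap B_n\subset A'\cap B_n$, together with the trace and the Jones
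projections. For $3\le k\le\infty$ we denote by $\G_k(A,B)$ the part of this
system with $n\le k-2$, so that $\G_\infty=\G$. As an $A$-$A$ bimodule,
$L^2(B_n)$ is $b(A,B)^{n+1}$. Hence for $j\ge1$
\[
m_j(A,B):=\la b(A,B)^j,1\ra=\la a(A,B)^j,1\ra
=\dim A'\cap B_{j-1}=\dim B'\cap B_j .
\]

The standard invariant of a tensor product of two subfactors is the
termwise tensor product of their standard invariants.

We will also use the following standard fact (cf. \cite{Bi1}, \cite{Bi2},
\cite{Mu}). An isomorphism between the standard invariants of two
irreducible subfactors induces an isomorphism between their lattices of
intermediate subfactors. It also induces an equivalence between the systems
of bimodules generated by the $\rho_{AB}$, which sends each $\rho_{AB}$ to
its counterpart. The reason is that $\G(N,M)$ determines the $Q$-system
$b(N,M)$ and the tensor category it generates. Intermediate subfactors are
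its sub-$Q$-systems, and the bimodules in question are bimodules over
these.

\subsection{Commuting squares}\label{cs}

Let $R\subset P\subset S$ and $R\subset Q\subset S$. We call $(R,P,Q,S)$ a
\emph{nondegenerate commuting square} if $E_PE_Q=E_R$ and $PQ$ spans a
dense subspace of $L^2(S)$. For such a square we use the notation
\[
\alpha=\rho_{RP},\qquad \beta=\rho_{RQ},\qquad
\gamma=\rho_{PS},\qquad \delta=\rho_{QS}.
\]
Multiplication is a unitary from $L^2(P)\otimes_RL^2(Q)$ onto $L^2(S)$.
Together with (\ref{comp}) this gives
\begin{equation}\label{sq}
\alpha\gamma=\beta\delta,\qquad \bar\alpha\beta=\gamma\bar\delta .
\end{equation}
Taking dimensions, we get $[P:R]=[S:Q]$ and $[Q:R]=[S:P]$. We also get
\begin{equation}\label{pass}
(\alpha\bar\alpha)\beta=\beta(\delta\bar\delta),\qquad
(\beta\bar\beta)\alpha=\alpha(\gamma\bar\gamma),\qquad
(\bar\alpha\alpha)(\gamma\bar\gamma)=(\gamma\bar\gamma)(\bar\alpha\alpha).
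\end{equation}
The last identity holds because its left side equals the self-conjugate
sector $\bar\alpha\beta\bar\beta\alpha$.

The basic construction preserves nondegenerate commuting squares (cf.
\cite[\S1.1]{Po}). More precisely, let
$P\subset S\subset S_1\subset\cdots$ be the Jones tower, with Jones
projections $f_1,f_2,\dots$. Then the algebras
$Q_n=\{Q,f_1,\dots,f_n\}''$ form the Jones tower of $R\subset Q$, and all
the resulting squares are nondegenerate commuting squares.

Doing this in both directions gives an array of factors $M_{m,n}$,
$m,n\ge-1$, with
\[
M_{-1,-1}=R,\qquad M_{0,-1}=P,\qquad M_{-1,0}=Q,\qquad M_{0,0}=S,
\]
in which every rectangle is a nondegenerate commuting square. For fixed $n$
the sequence $(M_{m,n})_m$ is a Jones tower with projections
$e_m\in M_{m,-1}$. For fixed $m$ the sequence $(M_{m,n})_n$ is a Jones tower
with projections $f_n\in M_{-1,n}$. In particular $e_m$ commutes with
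$f_n$.

The projection $e_nf_n$ commutes with $M_{n-2,n-2}$. Its expectation onto
$M_{n-1,n-1}$ is $[P:R]^{-1}[Q:R]^{-1}=[S:R]^{-1}$, which is the inverse of
the index of each diagonal step. These properties characterize the basic
construction (cf. \cite{PP}). So the diagonal $(M_{n,n})_n$ is the Jones
tower of $R\subset S$, with Jones projections $e_nf_n$.

\begin{remark}\label{dual}
Reverse the order of $[N,M]$ and replace each $\rho_{AB}$ by its conjugate.
This preserves (\ref{comp}), (\ref{sq}) and the numbers $m_j$. It exchanges
$a$ with $b$ and $\cap$ with $\vee$. Hence a statement proved from these
relations and Frobenius reciprocity has a dual statement with the same
proof.
\end{remark}

\section{Composition series}

Throughout this section we fix $k$ with $3\le k\le\infty$.

\subsection{Normal intermediate subfactors}

\begin{definition}\label{norm}
An intermediate subfactor $P$ is \emph{$k$-normal} in $[N,M]$ if $a(N,P)^i$
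and $b(P,M)^j$ have no common irreducible subsector other than $1$ whenever
$i,j\ge1$ and $i+j\le k$. Equivalently,
\begin{equation}\label{num}
\la a(N,P)^i,b(P,M)^j\ra=m_i(N,P)\,m_j(P,M)
\end{equation}
for all such $i,j$. When $k=\infty$ we say that $P$ is \emph{completely
normal}.
\end{definition}

The factors $N$ and $M$ are completely normal. By (\ref{mono}), if $P$ is
$k$-normal in $[N,M]$, then it is $k$-normal in every subinterval which
contains it.

\begin{lemma}\label{ter}
$P$ is $3$-normal if and only if it is normal in the sense of Teruya.
\end{lemma}

\begin{proof}
Put $\sigma=\rho_{NP}$ and $\tau=\rho_{PM}$, and write
$a=\bar\sigma\sigma=1+a_0$ and $b=\tau\bar\tau=1+b_0$. The algebra
$N'\cap M_1$ is the endomorphism algebra of the $N$-$N$ bimodule
$L^2(M)=\sigma\bar\sigma+\sigma b_0\bar\sigma$, and $e_P$ is the projection
onto the first summand. So $e_P$ is central if and only if
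\[
0=\la\sigma\bar\sigma,\sigma b_0\bar\sigma\ra=\la a^2,b_0\ra .
\]
In the same way $M'\cap M_2$ is the endomorphism algebra of
$\bar\tau\tau+\bar\tau a_0\tau$, and the dual Jones projection is central
if and only if $\la b^2,a_0\ra=0$.
\end{proof}

\begin{lemma}\label{perm}
Let $P$ be $k$-normal in $[N,M]$ and let $Q\in[N,M]$ be arbitrary. Then
$(P\cap Q,P,Q,P\vee Q)$ is a nondegenerate commuting square. In particular
\[
[P\vee Q:P]=[Q:P\cap Q],\qquad [P\vee Q:Q]=[P:P\cap Q].
\]
\end{lemma}

\begin{proof}
By Lemma \ref{ter}, $e_P$ commutes with $e_Q$, so $E_PE_Q=E_{P\cap Q}$.

Keep the notation of the previous proof. As a $P$-$N$ bimodule, $L^2(M)$ is
$b\bar\sigma$, and
\[
\la b\bar\sigma,b\bar\sigma\ra=\la b^2,a\ra=\la b^2,1\ra=\la b,b\ra .
\]
Hence every $P$-$N$ endomorphism of $L^2(M)$ is a $P$-$P$ endomorphism.
Apply this to the projection onto the closed span of $PQ$. That subspace is
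then invariant under right multiplication by $P$ as well as by $Q$, and it
contains $1$. So it equals $L^2(P\vee Q)$.
\end{proof}

\begin{lemma}\label{meet}
Let $Q$ be $k$-normal in $[N,M]$, let $P\in[N,M]$, and put $R=P\cap Q$ and
$S=P\vee Q$.

(1) If $m_j(R,P)=m_j(Q,S)$ for all $j<k$, then $R$ is $k$-normal in
$[N,P]$.

(2) If $m_j(R,Q)=m_j(P,S)$ for all $j<k$, then $S$ is $k$-normal in
$[P,M]$.
\end{lemma}

\begin{proof}
By Lemma \ref{perm} we may use the notation of \S\ref{cs}. Part (2) is dual
to part (1) in the sense of Remark \ref{dual}, so we prove (1).

Let $i,j\ge1$ with $i+j\le k$, and let $x$ be an irreducible subsector of
both $a(N,R)^i$ and $(\alpha\bar\alpha)^j$. By (\ref{pass}) we have
$x\beta\prec\beta(\delta\bar\delta)^j$. So there is an irreducible
$y\prec(\delta\bar\delta)^j$ with $\la x\beta,\beta y\ra\ne0$. By
(\ref{mono}),
\[
y\prec b(Q,M)^j,\qquad y\prec\bar\beta x\beta\prec a(N,Q)^i .
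\]
Since $Q$ is $k$-normal, $y=1$. Therefore $x\prec\beta\bar\beta$.

On the other hand, the $k$-normality of $Q$ and our hypothesis give
\begin{align*}
\la(\alpha\bar\alpha)^j,\beta\bar\beta\ra
&=\la\beta(\delta\bar\delta)^j,\beta\ra
=\la(\delta\bar\delta)^j,\bar\beta\beta\ra\\
&=m_j(Q,S)=\la(\alpha\bar\alpha)^j,1\ra .
\end{align*}
So $1$ is the only common irreducible subsector of $(\alpha\bar\alpha)^j$
and $\beta\bar\beta$. Hence $x=1$.
\end{proof}

\subsection{Normal squares}

\begin{definition}
We call $(R,P,Q,S)$ a \emph{$k$-normal square} if $P\cap Q=R$,
$P\vee Q=S$, and both $P$ and $Q$ are $k$-normal in $[R,S]$. For
$T\in[R,P]$ we then write $\hat T=T\vee Q$.
\end{definition}

Being a $k$-normal square is symmetric in $P$ and $Q$, so the results below
also hold with $P$ and $Q$ exchanged.

\begin{lemma}\label{lat}
For a $k$-normal square, the map $T\mapsto\hat T$ is an index preserving
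lattice isomorphism from $[R,P]$ onto $[Q,S]$, with inverse
$U\mapsto U\cap P$. The squares $(R,T,Q,\hat T)$ and $(T,P,\hat T,S)$ are
nondegenerate commuting squares.
\end{lemma}

\begin{proof}
Since $T\cap Q=R$, Lemma \ref{perm} gives $[\hat T:Q]=[T:R]$. For
$U\in[Q,S]$ we have $U\vee P=S$, so Lemma \ref{perm} gives
$[U:U\cap P]=[S:P]=[Q:R]$. Thus $[U\cap P:R]=[U:Q]$. Comparing indices, we
see that the inclusions $T\subset\hat T\cap P$ and
$(U\cap P)\vee Q\subset U$ are equalities. The last assertion is again
Lemma \ref{perm}.
\end{proof}

The next proposition takes the place of the second isomorphism theorem.

\begin{proposition}\label{iso}
For a $k$-normal square and every $T\in[R,P]$,
\[
\G_k(R,Q)\cong\G_k(T,\hat T)\cong\G_k(P,S).
\]
More precisely, with the towers of \S\ref{cs},
\begin{equation}\label{flat}
R'\cap Q_n=R'\cap S_n=P'\cap S_n\qquad(n\le k-2).
\end{equation}
\end{proposition}

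\begin{proof}
The two outer algebras in (\ref{flat}) are contained in the middle one, so
it suffices to compare dimensions. The middle one is the space of
$R$-central vectors in $L^2(S_n)$. By (\ref{sq}) and (\ref{pass}), the
$R$-$R$ sector of $L^2(S_n)$ is
\[
\alpha(\gamma\bar\gamma)^{n+1}\bar\alpha
=(\beta\bar\beta)^n\alpha\gamma\bar\gamma\bar\alpha
=(\beta\bar\beta)^n\beta\delta\bar\delta\bar\beta .
\]
Therefore
\[
\dim R'\cap S_n=\la\bar\alpha\alpha,(\gamma\bar\gamma)^{n+1}\ra
=\la(\bar\beta\beta)^{n+1},\delta\bar\delta\ra .
\]
Since $P$ is $k$-normal and $n+2\le k$, the first bracket equals
$m_{n+1}(P,S)=\dim P'\cap S_n$. Since $Q$ is $k$-normal, the second equals
$m_{n+1}(R,Q)=\dim R'\cap Q_n$. This proves (\ref{flat}).

By Lemma \ref{lat}, the algebras $\hat T_n=\{\hat T,f_1,\dots,f_n\}''$ form
the Jones tower of $T\subset\hat T$. By (\ref{flat}), $R'\cap Q_n$ commutes
with $T$, so
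\[
R'\cap Q_n\subset T'\cap\hat T_n\subset R'\cap S_n .
\]
Hence $T'\cap\hat T_n$ does not depend on $T$. Neither does
$\hat T'\cap\hat T_n$, which is its intersection with $Q'$. The trace and
the Jones projections are also the same for all $T$. The choices $T=R$ and
$T=P$ give $R\subset Q$ and $P\subset S$.
\end{proof}

\begin{corollary}\label{diamond}
Let $P$ and $Q$ be $k$-normal in $[N,M]$. Then $(P\cap Q,P,Q,P\vee Q)$ is a
$k$-normal square, $P\cap Q$ is $k$-normal in $[N,P]$, and $P\vee Q$ is
$k$-normal in $[P,M]$.
\end{corollary}

\begin{proof}
The first claim holds because $k$-normality passes to subintervals.
Proposition \ref{iso} then supplies both hypotheses of Lemma \ref{meet}.
\end{proof}

\begin{proposition}\label{transfer}
Let $(R,P,Q,S)$ be a $k$-normal square, and let $A\subset T\subset B$ belong
to $[R,P]$.

(1) $(A,B,\hat A,\hat B)$ is a $k$-normal square. In particular
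$\G_k(A,B)\cong\G_k(\hat A,\hat B)$.

(2) $T$ is $k$-normal in $[A,B]$ if and only if $\hat T$ is $k$-normal in
$[\hat A,\hat B]$.
\end{proposition}

\begin{proof}
Ad (1): By Lemma \ref{lat}, $B\cap\hat A=A$ and $B\vee\hat A=\hat B$. By
Proposition \ref{iso}, for $j<k$ we have
\[
m_j(B,\hat B)=m_j(P,S),\qquad m_j(R,Q)=m_j(A,\hat A).
\]
We apply Lemma \ref{meet} twice inside $[R,S]$. Part (1), for the
$k$-normal subfactor $P$ and the subfactor $\hat B$, shows that
$B=P\cap\hat B$ is $k$-normal in $[R,\hat B]$. Part (2), for the $k$-normal
subfactor $Q$ and the subfactor $A$, shows that $\hat A=A\vee Q$ is
$k$-normal in $[A,S]$. So both are $k$-normal in $[A,\hat B]$.

Ad (2): By (1) we may assume that $A=R$ and $B=P$. Put $\sigma=\rho_{RT}$
and $\tau=\rho_{TP}$. For $i,j\ge1$ with $i+j\le k$, consider
\[
u=\bar\tau(\bar\sigma\sigma)^i\tau(\bar\tau\tau)^{j-1},\qquad
v=\sigma(\tau\bar\tau)^j\bar\sigma(\sigma\bar\sigma)^{i-1}.
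\]
These words are cyclic rotations of $(\bar\sigma\sigma)^i(\tau\bar\tau)^j$,
so
\[
\la u,1\ra=\la v,1\ra=\la a(R,T)^i,b(T,P)^j\ra=:c .
\]
Define $\hat u,\hat v,\hat c$ in the same way from $\rho_{Q\hat T}$ and
$\rho_{\hat TS}$. Applying (\ref{sq}) to the two squares of Lemma
\ref{lat}, one letter at a time, we obtain
\[
u\gamma=\gamma\hat u,\qquad v\beta=\beta\hat v .
\]
By (\ref{mono}), $u\prec a(R,P)^{i+j-1}$ and
$\hat v\prec b(Q,S)^{i+j-1}$. The $k$-normality of $P$ and of $Q$ now gives
\begin{align*}
\hat c&\le\la\gamma\hat u,\gamma\ra=\la u\gamma,\gamma\ra
=\la u,\gamma\bar\gamma\ra=c,\\
c&\le\la v\beta,\beta\ra=\la\beta\hat v,\beta\ra
=\la\hat v,\bar\beta\beta\ra=\hat c .
\end{align*}
Thus $c=\hat c$. By (1) we also have $m_i(R,T)=m_i(Q,\hat T)$ and
$m_j(T,P)=m_j(\hat T,S)$. So (\ref{num}) holds for $T$ if and only if it
holds for $\hat T$.
\end{proof}

\subsection{The Jordan--H\"older theorem}

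\begin{definition}
A proper inclusion $N\subset M$ is \emph{$k$-simple} if $N$ and $M$ are its
only $k$-normal intermediate subfactors. A \emph{$k$-composition series} of
$N\subset M$ is a chain from $N$ to $M$, defined recursively. If $N=M$ it
has no steps, and if $N\subset M$ is $k$-simple it has one step. Otherwise
it is obtained by choosing a $k$-normal $P\ne N,M$ and joining a
$k$-composition series of $N\subset P$ to one of $P\subset M$.
\end{definition}

Such series exist because $[N,M]$ is finite, and their steps are
$k$-simple. They include all chains $N=P_0\subset\dots\subset P_r=M$ with
$k$-simple steps in which each $P_{i-1}$ is $k$-normal in $[N,P_i]$.

\begin{theorem}\label{jh}
Let $N\subset M$ be an irreducible subfactor of finite index, and let
$3\le k\le\infty$. Suppose that
\[
N=P_0\subset P_1\subset\dots\subset P_r=M,\qquad
N=Q_0\subset Q_1\subset\dots\subset Q_s=M
\]
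are $k$-composition series. Then $r=s$. Moreover there is a bijection
between the steps of the two series such that corresponding steps have the
same index, isomorphic lattices of intermediate subfactors, and isomorphic
$\G_k$.

In particular, for complete normality corresponding steps have isomorphic
standard invariants. For Teruya's normality they have the same index and
isomorphic second relative commutants.
\end{theorem}

\begin{proof}
Call two inclusions equivalent if they have the same index, isomorphic
lattices and isomorphic $\G_k$. We use induction on the number of elements
of $[N,M]$. There is nothing to prove if $N=M$ or if $N\subset M$ is
$k$-simple.

For a proper subinterval $[A,B]$, let $\Phi(A,B)$ be the multiset of
equivalence classes of the steps of a $k$-composition series. It is well
defined by induction. By definition,
$\Phi(A,B)=\Phi(A,T)+\Phi(T,B)$ whenever $T$ is $k$-normal in $[A,B]$.

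Let $P$ and $Q$ be the first cuts used to form the two series. Put
$R=P\cap Q$ and $S=P\vee Q$. By Corollary \ref{diamond}, the multisets of
the two series are
\begin{align*}
\Phi(N,P)+\Phi(P,M)&=\Phi(N,R)+\Phi(R,P)+\Phi(P,S)+\Phi(S,M),\\
\Phi(N,Q)+\Phi(Q,M)&=\Phi(N,R)+\Phi(R,Q)+\Phi(Q,S)+\Phi(S,M).
\end{align*}
By Lemma \ref{lat} and Proposition \ref{transfer}, the map
$T\mapsto T\vee Q$ carries a $k$-composition series of $R\subset P$ to one
of $Q\subset S$ with equivalent steps. So $\Phi(R,P)=\Phi(Q,S)$. By
symmetry $\Phi(R,Q)=\Phi(P,S)$, and the two multisets agree.
\end{proof}

\section{Tensor factorizations}

In this section $k=\infty$, and we write $|T|=[T:N]$ for $T\in[N,M]$.

\subsection{Direct decompositions}

\begin{proposition}\label{tensor}
If $(R,P,Q,S)$ is a completely normal square, then
\[
\G(R,S)\cong\G(R,P)\otimes\G(R,Q).
\]
\end{proposition}

\begin{proof}
We use the array of \S\ref{cs}. Put $X_n=R'\cap M_{n,-1}$ and
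$Y_n=R'\cap M_{-1,n}$. By (\ref{flat}), $Y_n$ commutes with $P$, and by
symmetry $X_n$ commutes with $Q$. Since $Y_n$ also commutes with all the
$e_m$, it commutes with $M_{n,-1}$, and hence with $X_n$.

For $x\in X_n$ and $y\in Y_n$, the commuting square condition gives
\[
\tr(xy)=\tr(E_R(x)y)=\tr(x)\tr(y).
\]
So multiplication is a trace preserving embedding of $X_n\otimes Y_n$ into
$R'\cap M_{n,n}$. These embeddings are compatible as $n$ increases. They
map $(P'\cap X_n)\otimes(Q'\cap Y_n)$ into $S'\cap M_{n,n}$, and they send
$e_n\otimes f_n$ to the Jones projection $e_nf_n$.

It remains to compare dimensions. By (\ref{pass}), the complete normality
of $P$, and Proposition \ref{iso},
\begin{align*}
m_j(R,S)&=\la(\bar\alpha\alpha\gamma\bar\gamma)^j,1\ra
=\la(\bar\alpha\alpha)^j,(\gamma\bar\gamma)^j\ra\\
&=m_j(R,P)\,m_j(P,S)=m_j(R,P)\,m_j(R,Q).
\end{align*}
Taking $j=n+1$ and $j=n$ shows that both embeddings are onto.
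\end{proof}

For $A,C,T\in[N,M]$ we write $T=A\times C$ if $(N,A,C,T)$ is a completely
normal square. Then $|T|=|A||C|$.

Proposition \ref{tensor} has a converse. Consider the tensor product of two
irreducible subfactors $K\subset L$ and $\tilde K\subset\tilde L$. At the
intermediate subfactor $L\otimes\tilde K$, the two sectors of Definition
\ref{norm} are $a(K,L)\otimes1$ and $1\otimes b(\tilde K,\tilde L)$. So
$L\otimes\tilde K$ is completely normal, and likewise so is
$K\otimes\tilde L$. By \S\ref{std}, every isomorphism of $\G(N,M)$ with a
tensor product therefore gives a decomposition $M=A\times C$ for which
$\G(N,A)$ and $\G(N,C)$ are the two tensor factors.

\begin{lemma}\label{extend}
Let $M=A\times C$, and let $T$ be completely normal in $[N,A]$. Then $T$
and $T\vee C$ are completely normal in $[N,M]$.
\end{lemma}

\begin{proof}
Put $a=a(N,T)$, $\tau=\rho_{TA}$ and $\gamma=\rho_{AM}$. By Lemma \ref{lat}
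and (\ref{pass}), $\bar\tau\tau$ commutes with $\gamma\bar\gamma$. Hence
for $j\ge1$
\[
b(T,M)^j=\tau(\bar\tau\tau)^{j-1}(\gamma\bar\gamma)^j\bar\tau .
\]
For $i\ge0$, the sector $u=\bar\tau a^i\tau(\bar\tau\tau)^{j-1}$ is
contained in a power of $a(N,A)$. Using first the complete normality of $A$
and then that of $T$, we get
\begin{align*}
\la a^i,b(T,M)^j\ra&=\la u,(\gamma\bar\gamma)^j\ra=\la u,1\ra\,m_j(A,M)\\
&=\la a^i,1\ra\,m_j(T,A)\,m_j(A,M).
\end{align*}
The case $i=0$ gives $m_j(T,M)=m_j(T,A)m_j(A,M)$. So (\ref{num}) holds for
$T$ in $[N,M]$.

By Proposition \ref{transfer}, $T\vee C$ is completely normal in $[C,M]$.
The dual of what we have just proved shows that it is completely normal in
$[N,M]$.
\end{proof}

Given $M=A\times C$, define for $T\in[N,M]$
\[
\pi_A(T)=(T\vee C)\cap A,\qquad \pi_C(T)=(T\vee A)\cap C .
\]
These maps play the role of the projections of a direct product of groups.

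\begin{lemma}\label{proj}
(1) The map $\pi_A$ preserves joins and fixes every element of $[N,A]$.
Moreover $\pi_A(T)\vee C=T\vee C$ and $|\pi_A(T)|=|T|/|T\cap C|$.

(2) $T\subset\pi_A(T)\vee\pi_C(T)$.

(3) If $T$ is completely normal in $[N,M]$, then $\pi_A(T)$ and $T\cap A$
are completely normal in $[N,A]$.

(4) If $U$ is completely normal in $[N,A]$, then for every $T$
\[
[\pi_A(T):\pi_A(T)\cap U]=[T:T\cap(U\vee C)].
\]
\end{lemma}

\begin{proof}
Ad (1): The map $\pi_A$ is $T\mapsto T\vee C$ followed by the isomorphism
from $[C,M]$ to $[N,A]$ of Lemma \ref{lat}. The index formula follows from
Lemma \ref{perm}.

Ad (2): Put $V=\pi_A(T)\vee\pi_C(T)$ and $W=(T\vee C)\cap(T\vee A)$. Then
$W$ contains both $T$ and $V$. Also $\pi_A(W)\subset\pi_A(T)$ and
$W\cap C\subset\pi_C(T)$. By (1),
\[
|W|=|\pi_A(W)|\,|W\cap C|\le|\pi_A(T)|\,|\pi_C(T)|
\le|\pi_A(V)|\,|V\cap C|=|V| .
\]
So $V=W\supset T$.

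Ad (3): By Corollary \ref{diamond}, $T\cap A$ is completely normal in
$[N,A]$ and $T\vee C$ is completely normal in $[C,M]$. Now use Proposition
\ref{transfer}.

Ad (4): By Lemma \ref{perm}, the left side is $[\pi_A(T)\vee U:U]$. By
Lemma \ref{lat} and (1), this equals $[T\vee U\vee C:U\vee C]$. By Lemma
\ref{extend}, $U\vee C$ is completely normal in $[N,M]$, so Lemma
\ref{perm} identifies the last index with the right side.
\end{proof}

\subsection{The Krull--Schmidt theorem}

A standard invariant of index greater than $1$ is \emph{indecomposable} if
it is not a tensor product of two standard invariants of index greater than
$1$. The next proof follows Fitting's classical argument for groups. Lemma
\ref{proj}(2) replaces the addition of normal endomorphisms.

\begin{proposition}\label{exch}
Suppose that $M=A\times C=B\times D$ and that $\G(N,A)$ is indecomposable.
After exchanging $B$ and $D$ if necessary, there is an $F\in[N,B]$ such
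that
\[
\G(N,B)\cong\G(N,A)\otimes\G(N,F),\qquad
\G(N,C)\cong\G(N,F)\otimes\G(N,D).
\]
\end{proposition}

\begin{proof}
Consider the order preserving maps $\theta=\pi_A\pi_B$ and
$\eta=\pi_A\pi_D$ from $[N,A]$ to itself. We first show that either
$\theta(A)=A$, or $\theta^n(A)=N$ for some $n$.

For $U$ completely normal in $[N,A]$, put
\[
U_1=(U\vee C)\cap B,\qquad U^*=(U_1\vee D)\cap A .
\]
By Lemmas \ref{extend} and \ref{proj}(3), $U_1$ is completely normal in
$[N,B]$, and $U^*$ and $\theta(U)$ are completely normal in $[N,A]$.
Applying Lemma \ref{proj}(4) twice, we get for $T\in[N,A]$
\[
[\theta(T):\theta(T)\cap U]=[\pi_B(T):\pi_B(T)\cap U_1]=[T:T\cap U^*].
\]
Set $K_0=N$ and $K_{n+1}=K_n^*$. By induction on $n$,
\begin{equation}\label{fit}
|\theta^n(T)|=[T:T\cap K_n].
\end{equation}

The sequence $\theta^n(A)$ decreases, so we can choose $n\ge1$ such that
$I=\theta^n(A)$ satisfies $\theta(I)=I$. Taking $T=I$ in (\ref{fit}) gives
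$I\cap K_n=N$. Taking $T=A$ gives $|I||K_n|=|A|$, so $I\vee K_n=A$ by Lemma
\ref{perm}. Both $I$ and $K_n$ are completely normal in $[N,A]$, and hence
$A=I\times K_n$. By Proposition \ref{tensor} and indecomposability, $I=A$
or $I=N$. This proves the claim. The same claim holds for $\eta$.

Suppose that $\theta^n(A)=N$ for some $n$. Then there is a $T\ne N$ in
$[N,A]$ with $\theta(T)=N$. By Lemma \ref{proj}(2),
$T\subset\pi_B(T)\vee\pi_D(T)$. Applying $\pi_A$ gives
\[
T\subset\theta(T)\vee\eta(T)=\eta(T).
\]
So $\eta^m(A)\supset T$ for all $m$, which forces $\eta(A)=A$. After
exchanging $B$ and $D$ if necessary, we may therefore assume that
$\theta(A)=A$.

Put $E=\pi_B(A)$. It is completely normal in $[N,B]$ and in $[N,M]$, and
$\pi_A(E)=A$. By Lemma \ref{proj}(1), $E\vee C=M$ and
\[
|A|=|E|/|E\cap C|\le|E|\le|A| .
\]
Thus $E\cap C=N$ and $M=E\times C$.

Next put $F=B\cap C$. It is completely normal in $[N,B]$, and $E\cap F=N$.
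Since $B\vee C=M$, Lemma \ref{perm} gives $|F|=|B||C|/|M|=|B|/|E|$. Hence
$B=E\times F$.

By Proposition \ref{iso}, $\G(N,E)\cong\G(C,M)\cong\G(N,A)$. Together with
Proposition \ref{tensor}, this gives the first isomorphism. By Proposition
\ref{transfer}, $(E,B,E\vee D,M)$ is a completely normal square. So
Propositions \ref{iso} and \ref{tensor} give
\[
\G(N,C)\cong\G(E,M)\cong\G(E,B)\otimes\G(B,M)\cong\G(N,F)\otimes\G(N,D).
\qedhere
\]
\end{proof}

\begin{theorem}\label{ks}
The standard invariant of an irreducible subfactor of finite index is a
tensor product of finitely many indecomposable ones, and these are unique
up to order and isomorphism. Equivalently, the isomorphism classes of such
standard invariants form a free commutative monoid under tensor product.
\end{theorem}

\begin{proof}
A factorization exists because the index is multiplicative and every proper
subfactor has index at least $2$.

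For uniqueness it suffices to prove the following. Suppose that
\[
\mathcal A\otimes\mathcal C\cong\mathcal B_1\otimes\dots\otimes\mathcal B_s,
\]
where $\mathcal A$ and all the $\mathcal B_j$ are indecomposable. Then for
some $j$ we have $\mathcal A\cong\mathcal B_j$ and
$\mathcal C\cong\bigotimes_{l\ne j}\mathcal B_l$.

We use induction on $s$, the case $s=1$ being clear. Put
$\mathcal D=\mathcal B_2\otimes\dots\otimes\mathcal B_s$. By the converse
of Proposition \ref{tensor}, we may apply Proposition \ref{exch} to
$\mathcal A\otimes\mathcal C\cong\mathcal B_1\otimes\mathcal D$. There are
two cases.

In the first, $\mathcal B_1\cong\mathcal A\otimes\mathcal F$ and
$\mathcal C\cong\mathcal F\otimes\mathcal D$ for some $\mathcal F$. Then
$\mathcal F$ has index $1$, and we take $j=1$. In the second,
$\mathcal D\cong\mathcal A\otimes\mathcal F$ and
$\mathcal C\cong\mathcal F\otimes\mathcal B_1$. We then apply the induction
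hypothesis to $\mathcal A\otimes\mathcal F\cong\mathcal D$.
\end{proof}

\begin{corollary}
An irreducible hyperfinite subfactor of finite depth is isomorphic to a
tensor product of tensor indecomposable subfactors. These are unique up to
order and isomorphism of inclusions.
\end{corollary}

\begin{proof}
Suppose that $M=A\times C$. Then $N\subset A$ and $N\subset C$ are
hyperfinite. They have finite depth, because their $N$-$N$ sectors occur
among those of $N\subset M$. Hyperfinite subfactors of finite depth are
classified by their standard invariants \cite{Po}. So tensor factorizations
of the inclusion and of its standard invariant correspond to each other,
and Theorem \ref{ks} applies.
\end{proof}

\section{Examples}

\subsection{Depth two and compositions of group subfactors}

Let $N\subset M$ have depth two, and let $P$ be normal in Teruya's sense. By
\cite{Ter}, $N\subset P$ and $P\subset M$ have depth two. So every power of
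$a(N,P)$ is a multiple of $a(N,P)$, and the same holds for $b(P,M)$. Since
\[
\la a(N,P),b(P,M)\ra=\la\rho_{NM},\rho_{NM}\ra=1,
\]
$P$ is completely normal. Thus all our notions of normality agree in depth
two. For crossed products, Theorems \ref{jh} and \ref{ks} reduce to the
classical theorems for finite groups.

Now let finite groups $H$ and $K$ act outerly on a factor $L$, and assume
that their images in $\mathrm{Out}(L)$ intersect trivially. Then
$L^H\subset L\rtimes K$ is irreducible, and it has infinite depth when these
images generate an infinite group (cf. \cite{BH}). The two systems of
sectors at $L$ are $H$ and $K$, so $L$ is completely normal. The
composition factors are the fixed point subfactors of the composition
factors of $H$, together with the crossed product subfactors of the
composition factors of $K$. By Theorem \ref{jh}, the standard invariant of
$L^H\subset L\rtimes K$ determines the nonabelian composition factors of
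$H$ and, separately, those of $K$.

\subsection{A negative answer for finite $k$}\label{neg}

Let $k\ge4$ be even, and consider the sectors of $SU(2)$ at level $2k$.
They are labeled by the spins $0,\frac12,\dots,k$. Let $v$ be the sector of
spin $\frac12$ and $J$ the invertible sector of spin $k$. There is a sector
$\rho_0$ with $\rho_0\bar\rho_0=1+J$, and the corresponding extension is
local because the level is divisible by $4$. Induction (cf. \cite{Xb},
\cite{BE}) gives a self-conjugate sector $w$ with
\begin{equation}\label{ind}
v\rho_0=\rho_0w,\qquad \la w^n,1\ra=\la v^n,1+J\ra\quad(n\ge0).
\end{equation}

The sector $v\rho_0$ is irreducible, since $\la v^2,1+J\ra=1$. Up to
duality it defines a GHJ subfactor $N\subset M$ of type $D$. The two
factorizations in (\ref{ind}) give the two intermediate subfactors of this
inclusion listed in \cite{Xu}. We call them $P$ and $Q$, so that
\[
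\rho_{NP}=v,\qquad\rho_{PM}=\rho_0,\qquad
\rho_{NQ}=\rho_0,\qquad\rho_{QM}=w .
\]

At $P$ we have $a(N,P)=v^2$ and $b(P,M)=1+J$. The largest spin in $v^{2i}$
is at most $i$, so $J$ does not occur for $i<k$. Hence $P$ is $k$-normal.

At $Q$, the sector $a(N,Q)=\bar\rho_0\rho_0$ is the sum of $1$ and an
invertible sector of order two. Its powers are therefore multiples of
itself. By (\ref{ind}),
\[
\la\bar\rho_0\rho_0,w^{2j}\ra=\la\rho_0,v^{2j}\rho_0\ra
=\la1+J,v^{2j}\ra=\la1,w^{2j}\ra .
\]
Hence $Q$ is completely normal.

The four steps have index $2$ or $4\cos^2\frac{\pi}{2k+2}$. Both numbers are
less than $4$, so no step has a proper intermediate subfactor. Therefore
$N\subset P\subset M$ and $N\subset Q\subset M$ are $l$-composition series
for every $3\le l\le k$. The only matching of their steps which preserves
indices pairs $N\subset P$ with $Q\subset M$. But $J$ occurs once in
$v^{2k}$, so (\ref{ind}) gives
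\[
m_k(Q,M)=m_k(N,P)+1 .
\]
(The principal graphs are $A_{2k+1}$ and $D_{k+2}$.) We have proved the
following.

\begin{proposition}
For no finite $k$, and in particular not for Teruya's normality, are the
standard invariants of $k$-composition factors unique in general. For every
even $k\ge4$, Theorem \ref{jh} fails if $\G_k$ is replaced by $\G_{k+1}$.
\end{proposition}

\subsection{Reducible subfactors}\label{red}

Definition \ref{norm} makes sense without irreducibility, but Theorem
\ref{jh} then fails. The following example is a translation of Natale's
example for fusion categories \cite{Na2}.

Let a finite group $G$ act outerly on a factor. For $X\subset G$ let
$\rho_X$ be the sum of the invertible sectors $g\in X$. It is the sector of
a diagonal subfactor. An exact factorization $G=HK$ gives
$\rho_G=\rho_H\rho_K$, and the corresponding intermediate subfactor is
completely normal.

Conversely, suppose that $\rho_G=\sigma\tau$ is a completely normal cut. By
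Frobenius reciprocity, the product of an irreducible subsector of $\sigma$
with one of $\tau$ is irreducible, so all these subsectors are invertible.
After a change by an invertible sector we have $\sigma=\rho_X$ and
$\tau=\rho_Y$, where $X$ and $Y$ contain the identity and $|X||Y|=|G|$. The
subgroups generated by $X$ and by $Y$ intersect trivially, so counting
shows that $X$ and $Y$ are subgroups. Thus $G=XY$ is an exact
factorization.

The alternating group $\mathrm{Alt}_6$ has no proper exact factorization.
So $\mathrm{Sym}_6=\mathrm{Alt}_6\,\mathbb Z_2$ gives a composition series
of length two. On the other hand, the factorizations
$\mathrm{Sym}_6=\mathrm{Sym}_5\,\mathbb Z_6$ and
$\mathrm{Sym}_5=\mathrm{Sym}_4\,\mathbb Z_5$ lead to a longer one.

\begin{thebibliography}{99}

\bibitem{Bi1} D. Bisch, \emph{A note on intermediate subfactors}, Pacific
J. Math. 163 (1994), 201--216.

\bibitem{Bi2} D. Bisch, \emph{Bimodules, higher relative commutants and the
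fusion algebra associated to a subfactor}, in Operator Algebras and Their
Applications, Fields Inst. Commun. 13, Amer. Math. Soc., 1997, 13--63.

\bibitem{BH} D. Bisch and U. Haagerup, \emph{Composition of subfactors: new
examples of infinite depth subfactors}, Ann. Sci. \'Ecole Norm. Sup. 29
(1996), 329--383.

\bibitem{BE} J. B\"ockenhauer and D. E. Evans, \emph{Modular invariants,
graphs and $\alpha$-induction for nets of subfactors I, II}, Comm. Math.
Phys. 197 (1998), 361--386, and 200 (1999), 57--103.

\bibitem{KS} M. Keilberg and P. Schauenburg, \emph{On tensor factorizations
of Hopf algebras}, Algebra Number Theory 10 (2016), 61--87.

\bibitem{Mu} M. M\"uger, \emph{From subfactors to categories and topology
I}, J. Pure Appl. Algebra 180 (2003), 81--157.

\bibitem{Na1} S. Natale, \emph{Jordan--H\"older theorem for finite
dimensional Hopf algebras}, Proc. Amer. Math. Soc. 143 (2015), 5195--5211.

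\bibitem{Na2} S. Natale, \emph{On the notion of exact sequence: from Hopf
algebras to tensor categories}, in Hopf Algebras, Tensor Categories and
Related Topics, Contemp. Math. 771, Amer. Math. Soc., 2021.

\bibitem{Pal} S. Palcoux, \emph{Jordan--H\"older theorem for subfactors?},
question on MathOverflow, 2014.

\bibitem{PP} M. Pimsner and S. Popa, \emph{Iterating the basic
construction}, Trans. Amer. Math. Soc. 310 (1988), 127--133.

\bibitem{Po} S. Popa, \emph{Classification of amenable subfactors of type
II}, Acta Math. 172 (1994), 163--255.

\bibitem{Ter} T. Teruya, \emph{Normal intermediate subfactors}, J. Math.
Soc. Japan 50 (1998), 469--490.

\bibitem{Wat} Y. Watatani, \emph{Lattices of intermediate subfactors}, J.
Funct. Anal. 140 (1996), 312--334.

\bibitem{Xb} F. Xu, \emph{New braided endomorphisms from conformal
inclusions}, Comm. Math. Phys. 192 (1998), 349--403.

\bibitem{Xu} F. Xu, \emph{On intermediate subfactors of Goodman--de la
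Harpe--Jones subfactors}, Comm. Math. Phys. 298 (2010), 707--739.

\end{thebibliography}

\end{document}
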